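\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcB}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sums of singular series over sets of every size]{Sums of singular series over sets of every size and the extremal interval sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallagher proved that the singular series of a $k$-element subset of $[1,h]$ has average value asymptotic to $1$ when $k$ is fixed, and Kuperberg extended this to $k\le(\log h)^{1/2-\ep}$. We show that for larger $k$ the average is governed by an extremal problem for the sieve of an interval. There is a critical size, which we determine up to a factor $1+o(1)$ in terms of this problem, and around it a transition window whose length is at most about its square root. Below the window, the two-term formula of Montgomery and Soundararajan holds with the same error term as for fixed $k$. Above it the average exceeds every power of $h$, and we give a variational formula for its logarithm for all $k=o(h/\log h)$. The average lies between $c^k$ and $C^k$ whenever it is not zero.
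\end{abstract}
\maketitle

\section{Introduction}

For a set $\mcH=\{h_1,\dots,h_k\}$ of distinct integers, the number of $n\le x$ for which every $n+h_i$ is prime is predicted by Hardy and Littlewood to be $(\mathfrak S(\mcH)+o(1))x/(\log x)^k$. Here
\[
\mathfrak S(\mcH)=\prod_p\frac{1-\nu_{\mcH}(p)/p}{(1-1/p)^k},\qquad \nu_{\mcH}(p)=\#(\mcH\bmod p),
\]
is the singular series. Through this prediction, the moments of the number of primes in an interval of length $h$ are tied to the sums
\[
T_k(h):=\sum_{\substack{1\le h_1,\dots,h_k\le h\\ \text{distinct}}}\mathfrak S(\{h_1,\dots,h_k\}).
\]
Gallagher \cite{Gal} proved that $T_k(h)\sim h^k$ for fixed $k$. Still for fixed $k$, Montgomery and Soundararajan \cite[(17)]{MS} obtained
\begin{equation}\label{eq:MS}
T_k(h)=h^k-\binom k2h^{k-1}(\log h+\gamma+\log2\pi-1)+O(h^{k-3/2+\ep}).
\end{equation}

Kuperberg \cite{Kup} allowed $k$ to grow. She showed that $T_k(h)=h^k+O(h^{k-\beta})$ for some $\beta=\beta(\delta)>0$ when $k\ll(\log h)^{1-\delta}$ with $\delta>\frac12$, and suggested that $T_k(h)\sim h^k$ for $k\ll(\log h)^2$. For unrestricted $k$ she proved $T_k(h)\le h^ke^{O(k\log\log k)}$. Later authors who needed larger sets, such as Tao \cite{Tao} and Freiberg \cite{Fre}, estimated alternating sums over $k$ directly by a sieve. The closest work to ours is that of Jha \cite{Jha}, based on the random sieve of Banks, Ford, and Tao \cite{BFT}. Assuming uniform Hardy--Littlewood conjectures, he shows that Poisson statistics for primes in intervals of length $\lambda\log x$ hold for $\lambda\le\exp(\sqrt{\log_2x\log_3x/7})$ and fail from $\exp((\sqrt2+o(1))\sqrt{\log_2x\log_3x})$ on, where $\log_j$ is the iterated logarithm. The failure comes from irregularities of the kind found by Maier \cite{Mai}.

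This suggests that $T_k(h)\sim h^k$ should break down when $\log k$ has order $\sqrt{\log h\log_2h}$. At which $k$ does this happen, and how large is $T_k(h)$ afterwards? We answer both questions in terms of one extremal problem. For squarefree $q\ge1$ and $a\in\mathbb Z$, let
\[
N_q(a):=\#\{1\le n\le h:(n-a,q)=1\},\qquad X_q(a):=\frac{q}{\phi(q)}\cdot\frac{N_q(a)}h,
\]
and define
\begin{equation}\label{eq:defPsi}
\Psi_h(k):=\max_{q,a}\bigl(k\log X_q(a)-\log q\bigr),\qquad
K(h):=\min_{\substack{q,a\\X_q(a)>1}}\frac{\log q}{\log X_q(a)}.
\end{equation}
Thus $\Psi_h(k)\ge0$, with equality exactly when $k\le K(h)$. Equivalently, $K(h)$ is the largest $K$ such that, for every $q$, any $h$ consecutive integers contain at most $q^{1/K}h\phi(q)/q$ integers coprime to $q$. Below, $c_0>0$ is a small absolute constant.

\begin{theorem}\label{thm:transition}
For large $h$ there is a least integer $\kappa=\kappa(h)$ with $T_\kappa(h)>h^\kappa$, and
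\[
\kappa(h)\sim K(h)\qquad(h\to\infty).
\]
Fix $0<\ep<\frac14$ and let $h$ be large. Then \eqref{eq:MS} holds uniformly for $1\le k\le\kappa-\kappa^{1/2+\ep}$, whereas
\[
T_k(h)\ge h^k\exp(\kappa^{\ep/2})\qquad\text{for }\ \kappa+\kappa^{1/2+\ep}\le k\le c_0h/\log h.
\]
\end{theorem}

We will see that $K(h)=h^{o(1)}$. So Kuperberg's estimate holds with every $\beta<1$, and with no $\beta\ge1$, until $k$ is within $\kappa^{1/2+\ep}$ of $\kappa$. The next theorem describes what happens beyond that point.

\begin{theorem}\label{thm:variational}
Fix $\ep>0$ and let $h$ be large. For all $1\le k\le c_0h/\log h$,
\[
\Psi_h(k)-O\Bigl(\frac{k^2\log h}h\Bigr)\le\log\frac{T_k(h)}{h^k}\le\Psi_h((1+\ep)k).
\]
In particular, if $k\ge(1+\ep)K(h)$ and $k=o(h/\log h)$, then
\[
T_k(h)=h^k\exp\Psi_h\bigl((1+o(1))k\bigr).
\]
\end{theorem}

The quantities \eqref{eq:defPsi} can be estimated by means of the Dickman function $\rho$.

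\begin{theorem}\label{thm:sizeK}
Let $K_0(h)=\min_{2\le y\le h}y/\rho(\log h/\log y)$. For an absolute constant $C$ and large $h$,
\[
\frac{K_0(h)}{(\log h)^{C}}\le K(h)\le K_0(h)\exp\Bigl(\frac{C\sqrt{\log h}}{(\log_2h)^{5/2}}\Bigr).
\]
Consequently $\log K(h)=\sqrt{2\log h\,(\log_2h+\log_3h-2-\log2+o(1))}$.
\end{theorem}

\begin{corollary}\label{cor:explicit}
Fix $\ep>0$. If $(1+\ep)K(h)\le k\le h^{o(1)}$, then
\[
T_k(h)=h^k\exp\bigl(kv^{-(1+o(1))v}\bigr),\qquad\text{where}\quad
v=\frac{2\log h}{\log k+\sqrt{(\log k)^2-(\log K(h))^2}}.
\]
\end{corollary}

For example, if $k=K(h)^{\lambda+o(1)}$ with $\lambda>1$ fixed, then $\log(T_k(h)/h^k)=K(h)^{\frac12(\lambda+\sqrt{\lambda^2-1})+o(1)}$.

Our last result covers the remaining values of $k$. Let $k_{\max}(h)\asymp h/\log h$ be the size of the largest admissible subset of $[1,h]$, so that $T_k(h)=0$ for $k>k_{\max}(h)$. Let $P(y)=\prod_{p\le y}p$.

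\begin{theorem}\label{thm:allk}
Uniformly for $1\le k\le k_{\max}(h)$, as $h\to\infty$,
\[
h\ll T_k(h)^{1/k}\le(2e^\gamma+o(1))h.
\]
If $\ep>0$ is fixed, $h^\ep\le k\le(1-\ep)k_{\max}(h)$, and $N=\max_aN_{P(k)}(a)$, then
\[
T_k(h)=\bigl((e^\gamma+o(1))\log k\bigr)^kN(N-1)\cdots(N-k+1).
\]
\end{theorem}

This replaces the factor $e^{O(k\log\log k)}$ in \cite[Theorem 1.2]{Kup} by $e^{O(k)}$. A factor exponential in $k$ is needed when $k$ is a power of $h$, by Theorem \ref{thm:variational} and \eqref{eq:Psilower} below. All of our results are unconditional. We do not obtain an asymptotic formula for $K(h)$ in closed form. The lower bound in Theorem \ref{thm:sizeK} has the strength of the linear sieve and the upper bound comes from Maier's construction, and we expect that closing the gap requires overcoming the parity problem for intervals.

The sum $T_k(h)$ is essentially the $k$th moment of $X_q(a)$ for a large primorial $q$ and random $a$, as in \cite{BFT}. Prescribing $a$ modulo a divisor of $q$ gives the lower bound in Theorem \ref{thm:variational}. In Section \ref{sec:moments} we bound moments by sieving deterministically with the small primes and using a martingale for the large ones, as do \cite{BFT} and \cite{Jha}, but we treat each martingale increment as a shorter random sieve. Section \ref{sec:extremal} contains the proof of Theorem \ref{thm:sizeK}. These arguments locate $\log\kappa$ asymptotically, but they leave $\kappa$ uncertain by more than any power of $\log h$.

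The main step is in Section \ref{sec:upper}, where we show that the many nearly extremal residue classes together contribute little more than the best one. This has to be done without knowing which classes are extremal. We use the strategy of Harel, Mousset, and Samotij \cite{HMS}, who reduce upper tail problems to counting ``cores''. To count ours, we combine the large sieve with an application of the three-lines theorem taken from the study of population recovery \cite[Theorem 4.1]{DOS} (see also \cite{MoS}). Theorem \ref{thm:allk} is proven in Section \ref{sec:verylarge}, and the remaining results in Section \ref{sec:proofs}.

\section{Moments of the random sieve}\label{sec:moments}

Throughout, $h$ is a large integer, and
\[
L:=\sqrt{\tfrac12\log h\log_2h},\qquad V(y):=\prod_{p\le y}(1-1/p).
\]
Let $\ba$ be uniformly distributed modulo $P(h^4)$. Write $X(z)=X_{P(z)}(\ba)$ and $X=X(h^4)$, so that $0\le X\ll\log h$. If $q\mid P(z)$, the mean of $X(z)$ conditioned on $\ba\equiv a\pmod q$ is $X_q(a)$. Hence, for every nonnegative convex function $F$,
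\begin{equation}\label{eq:jensen}
\E F(X(z))\ge\frac1qF(X_q(a)).
\end{equation}

\begin{lemma}\label{lem:identity}
Let $1\le k\le h/2$ and $h\le z\le h^4$. With $x_+=\max(x,0)$ and some $0\le\vartheta\ll k^2/z$,
\[
\frac{T_k(h)}{h^k}=e^{-\vartheta}\,\E\prod_{i=0}^{k-1}\Bigl(X(z)-\frac i{hV(z)}\Bigr)_+.
\]
\end{lemma}
\begin{proof}
All elements $n$ of $\mcH$ satisfy $(n-\ba,P(z))=1$ with probability $\prod_{p\le z}(1-\nu_\mcH(p)/p)$. The sum of these probabilities over ordered $k$-tuples of distinct integers in $[1,h]$ is $\E\prod_{i<k}(N_{P(z)}(\ba)-i)_+$. For $p>z$, the Euler factor of $\mathfrak S(\mcH)$ is $(1-k/p)(1-1/p)^{-k}$, which is at most $1$ and equals $\exp(O(k^2/p^2))$.
\end{proof}

The product in Lemma \ref{lem:identity} is a convex function of $X(z)$, so \eqref{eq:jensen} applies to it. We next record a truncated form of inclusion--exclusion.

\begin{lemma}\label{lem:decomp}
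Let $q\mid P(y)$ and $D\ge1$. For $p\mid q$ let $c_p$ be a complex number with $|1-c_p|\le1$, and put $c_d=\prod_{p\mid d}c_p$. Then
\[
\prod_{p\mid q}(1-c_p\one_{p\mid n})=\sum_{\substack{d\mid q\\d\le Dy}}\lambda_d(n)\one_{d\mid n},
\]
where $\lambda_d$ has period $q$, satisfies $|\lambda_d|\le|c_d|$, and is constant if $d\le D$. For $0\le\sigma\le1$,
\[
\sum_{d\mid q}|c_d|\min(1,D/d)\le D^\sigma\prod_{p\mid q}(1+|c_p|p^{-\sigma}).
\]
\end{lemma}
\begin{proof}
Expand the product as $\sum_{e\mid q}\mu(e)c_e\one_{e\mid n}$. For $e>D$, multiply the primes of $e$ in decreasing order until the product $d$ first exceeds $D$. Then $d\le Dy$, and the terms leading to a given $d$ sum to $\mu(d)c_d\one_{d\mid n}\prod(1-c_p\one_{p\mid n})$, the product being over the $p\mid q$ below every prime factor of $d$. The last claim follows from $\min(1,D/d)\le(D/d)^\sigma$.
\end{proof}

Let $I(\xi)=\int_0^\xi(e^t-1)\,dt/t$. The classical estimates for $\rho$ (see \cite[Chapter III.5]{Ten}) give
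\begin{equation}\label{eq:rho}
\min_{\xi\ge0}\bigl(I(\xi)-u\xi\bigr)=\log\rho(u)+O(\log2u)\qquad(u\ge1),
\end{equation}
and $\log\rho(u)=-u(\log u+\log_2u-1+o(1))$ as $u\to\infty$. Treating $\ell\le L\log_2h$ and $\ell>L\log_2h$ separately, we find that
\begin{equation}\label{eq:rhoL}
\log\rho\Bigl(\frac{\log h}\ell\Bigr)=-\frac{L^2}\ell+o(\ell)\quad\text{and}\quad\frac{\log h}\ell=o(\ell)\qquad\text{uniformly for }\frac L{10}\le\ell\le\log h.
\end{equation}

Suppose that $e^{L/10}\le y\le h$ and $h=y^u$. The minimizer $\xi$ in \eqref{eq:rho} satisfies $(e^\xi-1)/\xi=u$, so $\xi\le2\log u$ and $I(\xi)\ll u$. Put $\sigma(y)=1-\xi/\log y$. As $\xi=o(\sqrt{\log y})$, the prime number theorem gives $\sum_{p\le y}p^{-\sigma(y)}\le I(\xi)+\log_2y+O(1)$. So $\sigma=\sigma(y)$ lies in $[\frac34,1]$ and satisfies
\begin{equation}\label{eq:rankin}
y^{1-\sigma}\le u^2,\qquad\sum_{p\le y}p^{-\sigma}\ll u+\log_2h,\qquad h^{\sigma-1}\prod_{p\le y}(1+p^{-\sigma})\le(\log h)^{O(1)}\rho(u).
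\end{equation}

Write $\|Z\|_m=(\E|Z|^m)^{1/m}$. For martingale differences $D_i$ and real $m\ge2$, the inequalities of Rio \cite{Rio} and Burkholder \cite{Bur} state, respectively, that
\begin{equation}\label{eq:mart}
\Bigl\|\sum D_i\Bigr\|_m^2\le(m-1)\sum\|D_i\|_m^2,\qquad\Bigl\|\sum D_i\Bigr\|_m\le(m-1)\Bigl\|\Bigl(\sum D_i^2\Bigr)^{1/2}\Bigr\|_m.
\end{equation}

\begin{lemma}\label{lem:moments}
Let $\frac12<\sigma\le1$, $m\ge2$, and $y\le Y\le h$, with $512m\le(2\sigma-1)y^{2\sigma-1}$. Put $A_0=(\log h)y^{2-2\sigma}\prod_{p\le y}(1+p^{-\sigma})$. Then, with absolute implied constants,
\[
\|X-1\|_m\ll A_0h^{\sigma-1},\qquad\|X-X(Y)\|_m\ll A_0h^{\sigma-1}\Bigl(\frac yY\Bigr)^{\sigma-1/2}+\frac{m\log h}{\sqrt h}.
\]
\end{lemma}
\begin{proof}
For integers $1\le H\le h$, let $S_w(H)=\#\{1\le n\le H:(n-\ba,P(w))=1\}$ and $Z_w(H)=S_w(H)/V(w)-H$. This is a martingale in $w$, and its increment at $p$ is
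\begin{equation}\label{eq:increment}
D_p=-\frac1{V(p)}\Bigl(S'_p-\frac{S_{p-1}(H)}p\Bigr),
\end{equation}
where $S'_p=S_{p-1}(H)-S_p(H)$. Let $A\ge1$ be minimal such that $\|Z_w(H)\|_m\le AH^\sigma$ for all $H\le h$ and $y\le w\le h^4$. We split the primes into three ranges.

For $p\le y$, we claim that $|Z_y(H)|\ll A_0H^\sigma$. This is trivial if $H<y$. Otherwise apply Lemma \ref{lem:decomp} with $c_p=1$ and $D=H/y$, and subtract from each term its mean over a period. The term $d$ then contributes $\ll y\min(1,D/d)$ to $S_y(H)-HV(y)$, and the claim follows.

For $y<p\le H$, condition on $\ba\bmod p$. The $n\le H$ with $n\equiv\ba\pmod p$ form a progression of $H'$ terms, where $|H'-H/p|\le1$. Since $p$ is invertible modulo $P(p-1)$, the variable $S'_p$ is distributed as $S_{p-1}(H')$. Therefore
\[
\|D_p\|_m\le2\bigl(A(2H/p)^\sigma+1+AH^\sigma/p\bigr)\le8A(H/p)^\sigma.
\]
Now $\sum_{p>Y}p^{-2\sigma}\le2Y^{1-2\sigma}/(2\sigma-1)$. By Rio's inequality, the sum of $D_p$ over any interval of primes in $(Y,H]$ has norm at most
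\begin{equation}\label{eq:middle}
\tfrac12AH^\sigma(y/Y)^{\sigma-1/2}.
\end{equation}
In particular this holds with $Y=y$.

For $p>H$ we have $S'_p\in\{0,1\}$ and $\sum S'_p\le H$, so $\sum D_p^2\ll H(\log h)^2$. By Burkholder's inequality and the trivial bound $|Z_w(H)|\ll H\log h$, the sum of $D_p$ over any interval of primes in $(H,h^4]$ has norm
\begin{equation}\label{eq:top}
\ll(\log h)\min(H,m\sqrt H)\le(\log h)m^{2-2\sigma}H^\sigma\le A_0H^\sigma.
\end{equation}

Adding the three ranges gives $A\le O(A_0)+A/2$, so $A\ll A_0$. Taking $H=h$ proves the first assertion, and the second follows from \eqref{eq:middle} and the first bound in \eqref{eq:top}.
\end{proof}

For a sufficiently large absolute constant $C_0$, define
\[
r(y):=(\log h)^{C_0}\rho\Bigl(\frac{\log h}{\log y}\Bigr),\qquad m(y):=\frac y{(\log h)^5}.
\]
For $e^{L/10}\le y\le h$, Lemma \ref{lem:moments} and \eqref{eq:rankin} give $\|X-1\|_{m(y)}\le r(y)/e$. By Markov's inequality and \eqref{eq:jensen},
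\begin{gather}
\P(|X-1|>r(y))\le e^{-m(y)},\label{eq:tail}\\
|X_q(a)-1|\le r(y)\qquad\text{if }q\mid P(h^4)\text{ and }\log q\le m(y).\label{eq:pointwise}
\end{gather}
In the same way, since $r(y)\ge h^{-o(1)}$,
\begin{equation}\label{eq:tailY}
\P\bigl(|X-X(Y)|>r(y)(y/Y)^{1/4}\bigr)\le e^{-m(y)}\qquad(e^{L/10}\le y\le Y\le h^{1/10}).
\end{equation}
Finally, for fixed $0<\delta<1$, take $\sigma=(1+\delta)/2$, $m=30/\delta$, and $y$ a large constant. This gives
\begin{equation}\label{eq:typical}
\P(|X-1|>h^{-1/2+\delta})\ll_\delta h^{-10}.
\end{equation}

\section{Bounds for the extremal problem}\label{sec:extremal}

Write $\Psi=\Psi_h$ and $K=K(h)$, and allow $k$ to be real in this section and the next. The extrema in \eqref{eq:defPsi} are attained because $X_q(a)\le q/\phi(q)\ll\log_2(3q)$. Clearly $\Psi(k)/k$ is nondecreasing. If $(q,a)$ attains $\Psi(k)$ and $p\mid q$, then $X_{q/p}(a)\ge(1-1/p)X_q(a)$ forces $\log p\le k/(p-1)$. Hence
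\begin{equation}\label{eq:smallprimes}
q\mid P(2k+1).
\end{equation}

We need an oscillation estimate of the type found in \cite{Mai}, \cite{FGHM}, and \cite{GS}. Since we require a prescribed interval length and a small loss against $\rho(u)$, we prove it in Section \ref{sec:maier}.

\begin{lemma}\label{lem:maier}
There is an absolute constant $u_0\ge20$ such that if $h=y^u$ with $u_0\le u\le(\log y)^2$, and $q=P(y)/P(\sqrt y)$, then
\[
\max_aX_q(a)\ge1+\rho(u)\exp\bigl(-O(u/(\log u)^2)\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sizeK}]
By \eqref{eq:rhoL} and the monotonicity of $\rho$, we have $\log K_0(h)\sim2L$, and the minimum occurs at some $y$ with $\log y\sim L$. For any $y$ with $\log y\sim L$, the ratio $u=\log h/\log y$ satisfies $u\sim\sqrt{2\log h/\log_2h}$, and so
\[
\log u+\log_2u-1=\tfrac12(\log_2h+\log_3h-2-\log2)+o(1).
\]
Minimizing over $\log y$ gives the stated expansion for $\log K_0(h)$. It passes to $\log K$ once the two inequalities are proven. The upper one follows from Lemma \ref{lem:maier} at the minimizing $y$, as $\log q\le2y$.

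For the lower one, let $(q_*,a_*)$ attain $K$. It also attains $\Psi(K)=0$, so $q_*\mid P(2K+1)$. Apply \eqref{eq:pointwise} with $y=\max((\log h)^5\log q_*,e^{L/10})\le h$ to get $K\ge(\log q_*)/r(y)$. If $y=e^{L/10}$, this gives $\log K\ge(10+o(1))L$, contrary to the upper bound. Therefore
\[
K\ge\frac{y}{(\log h)^{C_0+5}\rho(\log h/\log y)}\ge\frac{K_0(h)}{(\log h)^{C_0+5}}.\qedhere
\]
\end{proof}

By \eqref{eq:rhoL}, the last display also forces $\log y\sim L$, that is, $\log q_*=K^{1/2+o(1)}$. Testing \eqref{eq:defPsi} with $(q_*,a_*)$, and with Lemma \ref{lem:maier} at $u=2u_0$, we obtain
\begin{equation}\label{eq:Psilower}
\Psi(k)\ge(k-K)K^{-1/2+o(1)}\quad(k\ge K),\qquad\Psi(k)\gg k\quad(k\ge h^{1/u_0}).
\end{equation}

We next identify the size $y_k$ of the primes that matter for a given $k$. Put $L_*=\frac12\log K\sim L$ and $y_k=e^{\ell_k}$, where
\[
\ell_k=\tfrac12\Bigl(\log k+\sqrt{(\log k)^2-(\log K)^2}\Bigr)\quad(k\ge K),\qquad\ell_k=L_*\quad(K/4\le k<K).
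\]
Then $\ell_k\ge L_*$ and $\log k=\ell_k+L_*^2/\ell_k+O(1)$. By \eqref{eq:rhoL}, uniformly for $k\ge K/4$ and $L/10\le\ell\le\log h$,
\begin{equation}\label{eq:balance}
\log\bigl(kr(e^\ell)\bigr)=\ell-(\ell-\ell_k)\Bigl(1-\frac{L_*^2}{\ell\ell_k}\Bigr)+o(\ell).
\end{equation}

\begin{lemma}\label{lem:scale}
Fix $0<\delta\le\frac1{10}$ and $\ep>0$. Let $K/4\le k\le\sqrt h$ and $y=y_k^{1+\delta}$. For large $h$:
\begin{enumerate}
\item[(a)] $kr(w)\le w^{1-\delta^2/2}$ for $y\le w\le h$;
\item[(b)] $\log\E X^{2k}\le3y^{1-\delta^2/2}$;
\item[(c)] if $k\ge(1+\ep)K$, then $\Psi(k)=y_k^{1+o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell\ge(1+\delta)\ell_k$, the product subtracted in \eqref{eq:balance} is at least $\delta^2\ell/(1+\delta)^2$. This proves (a).

For (b), let $w_j=\min(2^jy,h)$ and note that $X\le1+r(h)$. By \eqref{eq:tail},
\[
\E X^{2k}\le e^{2kr(y)}+\sum_{j\ge0:\ w_j<h}\exp\bigl(2kr(w_{j+1})-m(w_j)\bigr).
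\]
By (a) the sum is at most $1$, and (b) follows.

By \eqref{eq:jensen} and \eqref{eq:smallprimes}, $\Psi(k)\le\log\E X^k$. So (b), with $\delta$ arbitrarily small, gives the upper bound in (c). For the lower bound it suffices to show that $\Psi(k)\ge y_k^{1-3\delta}$. This follows from \eqref{eq:Psilower} if $\ell_k\le(1+3\delta)L_*$ or $k\ge h^{1/u_0}$. Otherwise let $\ell=(1-\delta)\ell_k\ge L_*$. Lemma \ref{lem:maier}, \eqref{eq:rhoL}, and \eqref{eq:balance} provide $q\mid P(e^\ell)$ and $a$ with $k\log X_q(a)\ge\exp(\ell+2\delta^2\ell_k+o(\ell))$. Since $\log q\le2e^\ell$, we get $\Psi(k)\ge e^\ell$.
\end{proof}

\subsection{Maier's phenomenon: proof of Lemma \ref{lem:maier}}\label{sec:maier}

In this proof, asymptotic notation refers to $u\to\infty$, uniformly for $\log y\ge\sqrt u$. Put $\Delta=\max_aX_q(a)-1\ge0$, and
\[
G(x)=\#\{1\le n\le x:(n,q)=1\}-\frac{\phi(q)}qx=-\sum_{d\mid q}\mu(d)\{x/d\},\qquad g(v)=y^{-v}G(y^v).
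\]
Cutting $(0,x]$ into intervals of length $h$ and a remainder shows that $g(v)\le\Delta+\min(1,y^{u-v})$. Let $u_1=u+u/(\log u)^3$. For $w\in[u_1,u_1+3]$, splitting the following integral at $v=(u+u_1)/2$ gives
\begin{equation}\label{eq:gtilde}
\tilde g(w):=\frac1{2\sqrt\pi}\int_{\mathbb R}g(v)e^{-(v-w)^2/4}\,dv\le\Delta+\exp(-u^{4/3}).
\end{equation}

For $z=\xi+it$ with $0<\xi<\log y$, and $s=1-z/\log y$, the Mellin transform of the fractional part gives
\[
\hat g(z):=\int_{\mathbb R}g(v)e^{vz}\,dv=\frac{\zeta(s)}{s\log y}\prod_{p\mid q}(1-p^{-s}),\qquad
\tilde g(w)=\frac1\pi\Re\int_0^\infty\hat g(z)e^{z^2-wz}\,dt.
\]
We choose $\xi$ by the saddle point method. Let $J(z)=\int_{1/2}^1e^{xz}\,dx/x$, and let $\xi_1\sim\log u$ solve $e^{\xi_1}/\xi_1=u_1$. Integration by parts shows that
\begin{equation}\label{eq:Jlocal}
J^{(j)}(z)=(1+o(1))u_1e^{z-\xi_1}\qquad(|z-\xi_1|\le10,\ 0\le j\le3).
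\end{equation}
By Rouch\'e's theorem there is a point $z_0=\xi+it_0=\xi_1+i\pi+o(1)$ with $J'(z_0)=-u_1$. This fixes $\xi$.

On the line $\Re z=\xi$ we have $\zeta(s)/(s\log y)=-1/z+O(1/\log y)$. The product over $p\mid q$ is at most $e^{O(u)}$ in modulus, and by the prime number theorem it equals $e^{-J(z)+o(1)}$ for $|t|\le u$. Let $\varphi(t)=-\Re J(\xi+it)$. Then $\varphi'(t_0)=\Im J'(z_0)=0$. By \eqref{eq:Jlocal}, both $-\varphi(t)$ and $\varphi''(t)$ are $u_1(\cos t+o(1))$ on $[0,2\pi]$. So for an absolute $c>0$,
\begin{equation}\label{eq:near}
\varphi(t)\le\varphi(t_0)-cu(t-t_0)^2\qquad(0\le t\le2\pi).
\end{equation}

Further integration by parts gives $J(z)=\frac{e^z}z\bigl(1+\frac1z+\frac2{z^2}+O(\xi^{-3})\bigr)$ for all $t$. Hence $|J(z)|\le J(\xi)\frac\xi{|z|}(1+O(\xi^{-3}))$, with equality for bounded $t$. By \eqref{eq:Jlocal}, $J(z)$ is real and negative at some $t=\pi+o(1)$. It follows that
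\begin{equation}\label{eq:far}
\varphi(t_0)\ge J(\xi)\Bigl(1-\frac{\pi^2+o(1)}{2\xi^2}\Bigr),\qquad
\varphi(t)\le J(\xi)\Bigl(1-\frac{4\pi^2+o(1)}{2\xi^2}\Bigr)\quad(t\ge2\pi).
\end{equation}
In particular $\varphi(t)\le\varphi(t_0)-u/\xi^2$ for $t\ge2\pi$. Together with \eqref{eq:near} and the factor $|e^{z^2}|=e^{\xi^2-t^2}$, this shows that the range $|t-t_0|>u^{-2/5}$ contributes $o(\xi^{-1}u^{-1/2})e^{\varphi(t_0)+\xi^2-w\xi}$ to $\tilde g(w)$. In the remaining range we expand about $z_0$, using $J''(z_0)\sim-u_1$ and $J'''\ll u$. The result, uniformly for $w\in[u_1,u_1+3]$, is
\[
\tilde g(w)=-\frac1\xi\sqrt{\frac2{\pi u_1}}\,\Re\Bigl((1+o(1))e^{-J(z_0)+z_0^2-wz_0}\Bigr).
\]

Since $3t_0>2\pi$, we can choose $w$ so that the exponential is real and negative. The factor $e^{\xi^2}$ absorbs all factors $u^{-O(1)}$, so $\tilde g(w)\ge e^{\varphi(t_0)-u_1\xi}$. Also $J(\xi)=I(\xi)+O(\sqrt u)$. By \eqref{eq:far} and \eqref{eq:rho},
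\[
\log\tilde g(w)\ge I(\xi)-u\xi-O\Bigl(\frac u{(\log u)^2}\Bigr)\ge\log\rho(u)-O\Bigl(\frac u{(\log u)^2}\Bigr).
\]
The lemma now follows from \eqref{eq:gtilde}.\qed

\section{The upper bound for high moments}\label{sec:upper}

We have seen that $\log\E X^k\ge\Psi(k)$. The following converse is our main estimate.

\begin{theorem}\label{thm:upper}
For every $\ep>0$ there is $\delta>0$ such that, for large $h$ and $K/4\le k\le h^{1/20}$,
\[
\log\E X^k\le\Psi((1+\ep)k)+y_k^{1-\delta}.
\]
\end{theorem}

It rests on the fact that there are few residue classes $a\bmod q$ for which every prime factor of $q$ raises $X_q(a)$ appreciably. We prove this in Section \ref{sec:cores}.

\begin{lemma}\label{lem:cores}
Fix $0<\theta\le\frac1{20}$ and put $\eta=\theta^2$. Let $e^{L/10}\le Y\le h^{1/10}$, $h=Y^u$, and $q\mid P(Y)$. Call a class $a\bmod q$ a \emph{core} if
\[
X_q(a)-X_{q/p}(a)\ge\rho(u)Y^{-1-\eta}\qquad\text{for every }p\mid q.
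\]
For $h$ large in terms of $\theta$, there are at most $q^{10\theta}\exp(3Y^{1-\eta})$ cores modulo $q$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Choose $\theta\le\frac1{20}$ with $(1-11\theta)(1+\ep)\ge1$, and put $\eta=\theta^2$ and $\delta=\eta/20$. Let
\[
y=y_k^{1+\delta},\qquad Y=y_k^{1+9\delta}\le h^{1/10},\qquad h=Y^u.
\]
By Lemma \ref{lem:scale}(a), $kr(y)\le y$ and $2k\rho(u)\le Y$.

Given $a$, choose $q\mid P(Y)$ to maximize $X_q(a)^k\exp(-Y^{-\eta}\omega(q))$, where $\omega(q)$ is the number of prime factors of $q$. Comparison with $1$ and with $P(Y)$ gives $X_q(a)\ge1$ and
\[
\max(1,X_{P(Y)}(a))^k\le X_q(a)^k\exp(Y^{1-\eta}).
\]
Comparison with $q/p$ gives
\[
X_q(a)-X_{q/p}(a)\ge1-\exp(-Y^{-\eta}/k)\ge\frac{Y^{-\eta}}{2k}\ge\rho(u)Y^{-1-\eta},
\]
so $a\bmod q$ is a core. By Lemma \ref{lem:cores},
\begin{align*}
\E\max(1,X(Y))^k&\le e^{Y^{1-\eta}}\sum_{q\mid P(Y)}\frac1q\sum_{\text{cores }a\bmod q}X_q(a)^k\\
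&\le e^{4Y^{1-\eta}}\Bigl(\max_{q,a}\frac{X_q(a)^k}{q^{1-11\theta}}\Bigr)\prod_{p\le Y}(1+p^{-\theta})
\le\exp\bigl(\Psi((1+\ep)k)+5Y^{1-\eta}\bigr).
\end{align*}

It remains to include the primes above $Y$. By \eqref{eq:tailY}, outside an event of probability at most $e^{-m(y)}$ we have $k|X-X(Y)|\le y(y/Y)^{1/4}=y_k^{1-\delta}$, and therefore
\[
X^k\le\max(1,X(Y))^k\exp(y_k^{1-\delta}).
\]
By Cauchy--Schwarz and Lemma \ref{lem:scale}(b), the exceptional event contributes at most $1$ to $\E X^k$. Since $Y^{1-\eta}\le y_k^{1-\delta}$, the theorem follows with $\delta/2$ in place of $\delta$.
\end{proof}

\subsection{Counting cores: proof of Lemma \ref{lem:cores}}\label{sec:cores}

We show that once a core is known modulo the small primes and a small proportion of the large ones, it is confined to a short list of classes modulo most other primes. Keep $Y$ and $u$ as in the lemma, and write
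\[
f_{p,b}(n)=\frac{p\one_{n\equiv b\,(p)}-1}{p-1},\qquad\langle F\rangle=\frac1h\sum_{n=1}^hF(n),\qquad\text{so that}\quad X_q(a)=\Bigl\langle\prod_{p\mid q}(1-f_{p,a})\Bigr\rangle.
\]

\begin{lemma}\label{lem:three}
There is $M=\rho(u)Y^{o(1)}$, depending only on $h$ and $Y$, with the following property. Let $\mcS$ be a set of primes up to $Y$, and let $W=\prod_{p\in\mcS}(1-t_pf_{p,a})$ with complex $t_p$ satisfying $|1-t_p|\le1$. Then for distinct primes $p,p'\le Y$ outside $\mcS$,
\begin{equation}\label{eq:influence}
p\,|\langle Wf_{p,a}\rangle|\le M,\qquad pp'\,|\langle Wf_{p,a}f_{p',a}\rangle|\le M,
\end{equation}
and moreover
\begin{equation}\label{eq:largesieve}
\Bigl(\sum_{p\le Y,\ p\notin\mcS}p\sum_{b\bmod p}|\langle Wf_{p,b}\rangle|^2\Bigr)^{1/2}\le M.
\end{equation}
\end{lemma}
\begin{proof}
Each of the three left-hand sides is a seminorm in $W$; let $\mathcal N$ be any one of them. Let $d\le h/Y^4$ be a product of distinct primes of $\mcS$, and let $I_d=\{1\le n\le h:d\mid n-a\}$. We claim that
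\begin{equation}\label{eq:seminorm}
\mathcal N(\one_{I_d})\ll Y^2/h,\qquad\mathcal N(F)\ll1/d\quad\text{whenever }|F|\le\one_{I_d}.
\end{equation}
Indeed, along $I_d$ the functions $f_{p,b}$ and $f_{p,a}f_{p',a}$ have periods $p$ and $pp'$. Over a period they sum to zero, and their absolute values sum to at most $4$. This proves the first bound for all three seminorms, and the second for those in \eqref{eq:influence}. For the remaining case, parametrize $I_d$ by $1\le j\le H$, where $Y^2\le H\ll h/d$, and use the large sieve inequality (see \cite{Mon})
\[
\sum_{p\le Y}p\sum_{b\bmod p}\Bigl|\sum_{j\le H,\ j\equiv b\,(p)}\alpha_j-\frac1p\sum_{j\le H}\alpha_j\Bigr|^2\le(H+Y^2)\sum_{j\le H}|\alpha_j|^2.
\]

Now write
\[
1-t_pf_{p,a}(n)=\Bigl(1+\frac{t_p}{p-1}\Bigr)(1-c_p\one_{p\mid n-a}),\qquad1-c_p=\frac{1-t_p}{1+t_p/(p-1)}.
\]
As $\Re t_p\ge0$, we have $|1-c_p|\le1$. Also $\prod_{p\in\mcS}|1+t_p/(p-1)|\ll(\log Y)^2$. Apply Lemma \ref{lem:decomp} with $D=h/Y^5$ and $\sigma=\sigma(Y)$. By \eqref{eq:seminorm}, the term $d$ has seminorm $\ll|c_d|D^{-1}\min(1,D/d)$. By \eqref{eq:rankin},
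\[
\mathcal N(W)\ll(\log Y)^2D^{\sigma-1}\prod_{p\le Y}(1+2p^{-\sigma})\le\rho(u)e^{O(u)}(\log h)^{O(1)}.
\]
This is $\rho(u)Y^{o(1)}$ by \eqref{eq:rhoL}.
\end{proof}

The next lemma is a mean-square version of \cite[Theorem 4.1]{DOS}, with the same proof.

\begin{lemma}\label{lem:lines}
Let $0<\theta<\frac12$. There is a probability measure $\nu$ on the circle $|1-\zeta|=1$, depending only on $\theta$, such that every polynomial $g$ with $|g(t)|\le B$ for $|1-t|\le1$ satisfies
\[
\Bigl(\int|g(\theta\zeta)|^2\,d\nu(\zeta)\Bigr)^{1/2}\ge B\Bigl(\frac{|g(1)|}B\Bigr)^{1/\theta}.
\]
\end{lemma}
\begin{proof}
The function $F(s)=g(1/s)/B$ is holomorphic and bounded by $1$ on the strip $\frac12\le\Re s\le\frac1{2\theta}$. On the right edge, $1/s=\theta\zeta$ with $|1-\zeta|=1$. Seen from $s=1$, this edge has harmonic measure $\theta/(1-\theta)\ge\theta$. Let $\nu$ be the normalized image of that measure under $s\mapsto\zeta$. Since $\log|F|$ is subharmonic and nonpositive, $\log|F(1)|\le\theta\int\log|g(\theta\zeta)/B|\,d\nu(\zeta)$. Jensen's inequality completes the proof.
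\end{proof}

We can now count cores. Put $Y_0=Y^{1-\eta}$. Let $\mcP$ be the set of prime factors of $q$ exceeding $Y_0$, and let $q_0\le4^{Y_0}$ be the product of the others. Set
\[
B=\rho(u)Y^{-1+2\eta},\qquad\tau=\tfrac12BY^{-3\theta},
\]
so that $M\le BY_0$ for large $h$. Write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$.

Let $a$ be a core and $W_0=\prod_{p\mid q_0}(1-f_{p,a})$. For $p\in\mcP$, consider the polynomial
\[
g_p(t)=\Bigl\langle f_{p,a}W_0\prod_{p'\in\mcP\setminus\{p\}}(1-tf_{p',a})\Bigr\rangle.
\]
By \eqref{eq:influence}, $|g_p(t)|\le B$ for $|1-t|\le1$. Since $a$ is a core, $-g_p(1)=X_q(a)-X_{q/p}(a)\ge BY^{-3\eta}$. Lemma \ref{lem:lines} therefore gives
\begin{equation}\label{eq:signal}
\|g_p(\theta\,\cdot)\|_\nu\ge2\tau.
\end{equation}

For $\mcR\subset\mcP$, $p\in\mcP$, and $b\bmod p$, define
\[
G^{\mcR}_{p,b}(\zeta)=\Bigl\langle f_{p,b}W_0\prod_{p'\in\mcR\setminus\{p\}}(1-\zeta f_{p',a})\Bigr\rangle,\qquad
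\mcB_p=\{b\bmod p:\|G^\mcR_{p,b}\|_\nu\ge\tau\}.
\]
The lists $\mcB_p$ depend only on $\mcR$ and on the class of $a$ modulo $q_0\prod_{p'\in\mcR}p'$. Squaring \eqref{eq:largesieve} and integrating against $\nu$ shows that
\begin{equation}\label{eq:lists}
\sum_{p\in\mcP\setminus\mcR}|\mcB_p|\le\frac{M^2}{Y_0\tau^2}\le4Y_0Y^{6\theta}.
\end{equation}

Choose $\mcR$ at random, including each prime of $\mcP$ independently with probability $\theta$. Then $G^\mcR_{p,a}(\zeta)$ has mean $g_p(\theta\zeta)$. If $|1-\zeta|=1$, then by \eqref{eq:influence}, adding or removing one prime $p'$ changes it by at most $2M/(pp')\le2B/p'$. Revealing the primes one at a time, we see that its variance is at most
\[
\theta(1-\theta)\sum_{p'>Y_0}(2B/p')^2\le B^2/Y_0.
\]
Integrate against $\nu$, and use \eqref{eq:signal} and Markov's inequality. This gives
\[
\P_\mcR(a\bmod p\notin\mcB_p)\le\frac{B^2}{Y_0\tau^2}=\frac{4Y^{6\theta}}{Y_0}\le\theta.
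\]
Thus the set $\mcR'=\mcR\cup\{p\in\mcP:a\bmod p\notin\mcB_p\}$ has expected size at most $2\theta|\mcP|$. For each core we fix an $\mcR$ with $|\mcR'|\le2\theta|\mcP|$.

Every core can now be specified in three steps. First choose $\mcR\subset\mcR'\subset\mcP$, in at most $3^{|\mcP|}$ ways. Next choose $a$ modulo $q_0$ and the primes of $\mcR'$, in at most $4^{Y_0}Y^{2\theta|\mcP|}$ ways. This determines the lists. Finally choose $a\bmod p$ from $\mcB_p$ for each $p\in\mcP\setminus\mcR'$. By \eqref{eq:lists} and the inequality $x\le Y^{7\theta}\exp(xY^{-7\theta})$, there are at most $Y^{7\theta|\mcP|}e^{Y_0}$ ways to do so. The number of cores is therefore at most
\[
(3Y^{9\theta})^{|\mcP|}e^{3Y_0}\le Y_0^{10\theta|\mcP|}e^{3Y_0}\le q^{10\theta}e^{3Y_0}.
\]
This proves Lemma \ref{lem:cores}.\qed

\section{Averages for very large sets}\label{sec:verylarge}

When $k$ is a power of $h$, the cost of prescribing $\ba$ modulo all primes up to $k/\log h$ is only $e^{o(k)}$, and there is no need to count cores.

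\begin{proof}[Proof of Theorem \ref{thm:allk}]
Let $h^\ep\le k\le k_{\max}(h)$, and write $(N)_k=N(N-1)\cdots(N-k+1)$. We have $N\ge k_{\max}(h)$, and $N\ge hV(k)\gg h/\log h$ by averaging over $a$. We first show that
\begin{equation}\label{eq:largeupper}
T_k(h)\le e^{o(k)}V(k)^{-k}(N)_k.
\end{equation}
Use Lemma \ref{lem:identity} with $z=h$. If $k>h/(\log h)^3$, it suffices to note that $N_{P(h)}(\ba)\le N$ and $V(h)\sim V(k)$. Otherwise put $Y=k(\log h)^3$, so that $V(Y)\sim V(k)$. By \eqref{eq:increment}, the increment of $X(\cdot)$ at a prime $p\le h$ is $O((\log h)/p)$. By \eqref{eq:mart}, $\|X(h)-X(Y)\|_k\ll\sqrt{k/Y}\log h=o(1)$. Hence
\begin{equation}\label{eq:norm}
T_k(h)^{1/k}\le h\|X(h)\|_k\le(1+o(1))N/V(k),
\end{equation}
which gives \eqref{eq:largeupper} because $k=o(N)$.

For the matching lower bound let $y=k/\log h$. Then $P(y)=e^{o(k)}$, $V(y)\sim V(k)$, and $N_{P(y)}(a)\ge N$ for some $a$. Lemma \ref{lem:identity} and \eqref{eq:jensen} give
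\[
T_k(h)\ge e^{-o(k)}\prod_{i<k}\Bigl(\frac N{V(y)}-\frac i{V(h)}\Bigr)_+.
\]
If $k\le(1-\ep)k_{\max}(h)$, each factor is $(1+o(1))(N-i)/V(k)$, because $i\le(1-\ep)N$ and either $k=o(N)$ or $V(h)\sim V(k)$. With Mertens' theorem, this proves the second assertion.

Selberg's sieve gives $N\le h/\log Q+Q^2$ for $2\le Q\le k$ (see \cite[Chapter 3]{HR}). With $Q=\min(k,\sqrt h/\log h)$ we get $N/V(k)\le(2e^\gamma+o(1))h$. This proves the upper bound in the first assertion for $k\ge\sqrt h$. For smaller $k$, use \eqref{eq:norm} at $\lceil\sqrt h\rceil$ and the monotonicity of $\|X(h)\|_k$.

Finally, for $k\le hV(h)/2$, Lemma \ref{lem:identity} and \eqref{eq:jensen} with $q=1$ give $T_k(h)^{1/k}\gg h$. For larger $k\le k_{\max}(h)$, a single admissible set gives
\[
T_k(h)\ge k!\,P(2k)^{-1}V(2k)^{-k}\prod_{p>2k}\frac{1-k/p}{(1-1/p)^k}\ge e^{-O(k)}(k\log k)^k,
\]
and here $k\log k\gg h$.
\end{proof}

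\section{Proofs of Theorems \ref{thm:transition} and \ref{thm:variational} and their corollary}\label{sec:proofs}

Let $k\le c_0h/\log h$, and let $(q,a)$ attain $\Psi(k)$. Then $X_q(a)\ge1$, and $q\mid P(h)$ by \eqref{eq:smallprimes}. Lemma \ref{lem:identity} with $z=h$ and \eqref{eq:jensen} give
\begin{equation}\label{eq:lower}
\log\frac{T_k(h)}{h^k}\ge\Psi(k)-O\Bigl(\frac{k^2\log h}h\Bigr).
\end{equation}
Suppose that $k\ge(1+\ep)K$. By \eqref{eq:Psilower}, the error term is at most $\frac12\Psi(k)$ if $c_0$ is small enough, and it is $o(\Psi(k))$ if $k=o(h/\log h)$. In particular,
\begin{equation}\label{eq:super}
\log\frac{T_k(h)}{h^k}\ge K^{1/2-o(1)}\qquad\bigl((1+\ep)K\le k\le c_0h/\log h\bigr).
\end{equation}

The transition is abrupt because intermediate values of $X$ make no contribution to the moments near $k=K$.

\begin{lemma}\label{lem:gap}
Fix $0<\delta\le\frac1{10}$. Let $t_1=K^{-1/2-\delta}$ and $U(k)=\E(X^k\one_{X>1+t_1})$. Uniformly for integers $1\le k\le4K$,
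\[
\frac{T_k(h)}{h^k}=1-\binom k2\frac{\log h+\gamma+\log2\pi-1}h+O(h^{-3/2+4\delta})+(1+o(1))U(k).
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:identity} with $z=h^4$, and put $\iota=1/(hV(h^4))\ll(\log h)/h$. Recall that $k=h^{o(1)}$. The event $X>1+t_1$ contributes $(1+o(1))U(k)$.

For $1/K\le t\le t_1$, choose $y=e^\ell$ with $r(y)=t$. By \eqref{eq:rhoL}, we have $L/10\le\ell\le L_*/(1+\delta)$. Then \eqref{eq:balance} with $k=K$ gives
\[
\log(Kt)=\ell-\frac{(L_*-\ell)^2}\ell+o(\ell)\le(1-\delta^2/2)\ell.
\]
By \eqref{eq:tail}, the event $1+t<X\le1+2t$ contributes at most $\exp(8Kt-m(y))\le h^{-10}$. So the range $1+1/K<X\le1+t_1$ contributes $O(h^{-9})$. When $X\le1+1/K$ we have $X^k\ll1$, so by \eqref{eq:typical} we may also discard the part of that event on which $|X-1|>h^{-1/2+\delta}$.

On the remaining event $|X-1|\le h^{-1/2+\delta}$,
\[
\prod_{i<k}(X-i\iota)=1+k(X-1)+\binom k2\bigl((X-1)^2-\iota\bigr)+O(h^{-3/2+4\delta}).
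\]
By \eqref{eq:typical}, the quadratic polynomial on the right may be averaged over the whole probability space at a cost $O(h^{-9})$. We have $\E X=1$, and Lemma \ref{lem:identity} gives $\E(X-1)^2-\iota=T_2(h)/h^2-1+O(h^{-3})$. The case $k=2$ of \eqref{eq:MS} finishes the proof.
\end{proof}

Directly from its definition, $U$ satisfies
\begin{equation}\label{eq:growth}
U(k')\ge(1+t_1)^{k'-k}U(k)\qquad(k'\ge k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:transition}]
Let $k_1=(1-\ep)K$. Since $\Psi((1+\ep)k_1)=0$, Theorem \ref{thm:upper} gives $\log\E X^{k_1}\le K^{1/2-c}$ for some $c=c(\ep)>0$. Take $\delta<c$ in Lemma \ref{lem:gap}. For $k\le(1-2\ep)K$, \eqref{eq:growth} gives
\[
U(k)\le\exp\bigl(K^{1/2-c}-\tfrac\ep2K^{1/2-\delta}\bigr)\le h^{-10}.
\]
Thus $T_k(h)<h^k$ for $2\le k\le(1-2\ep)K$, while $T_1(h)=h$. As $\ep$ may be taken arbitrarily small, this and \eqref{eq:super} show that $\kappa$ exists and that $\kappa\sim K$.

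Now apply Lemma \ref{lem:gap} again, with $\delta=\ep/4$. From $T_{\kappa-1}(h)\le h^{\kappa-1}$ we get $U(\kappa-1)\le1$, and from $T_\kappa(h)>h^\kappa$ we get $U(\kappa)\ge1/h$. By \eqref{eq:growth},
\[
U(k)\le\exp(-\kappa^{2\ep/3})\quad(k\le\kappa-\kappa^{1/2+\ep}),\qquad U(k)\ge\exp(\kappa^{2\ep/3})\quad(k\ge\kappa+\kappa^{1/2+\ep}).
\]
Lemma \ref{lem:gap} now gives the remaining assertions for $k\le4K$, and \eqref{eq:super} covers $k>4K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variational}]
The lower bound is \eqref{eq:lower}. It suffices to prove the upper bound with $(1+\ep)^3$ in place of $1+\ep$, for small $\ep$. If $k\le K/(1+\ep)$, then $k<\kappa$ and so $T_k(h)\le h^k$.

If $K/(1+\ep)<k\le h^{1/20}$, put $k'=(1+\ep)^2k$. Lemma \ref{lem:scale}(c) gives $\Psi(k')\ge y_k^{1-o(1)}$. By Lemma \ref{lem:identity} and Theorem \ref{thm:upper},
\[
\log\frac{T_k(h)}{h^k}\le\Psi((1+\ep)k)+y_k^{1-\delta}\le(1+\ep)\Psi(k')\le\Psi((1+\ep)k').
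\]

If $k>h^{1/20}$, use \eqref{eq:largeupper}, then the choice $q=P(k/\log h)$ in \eqref{eq:defPsi}, and then \eqref{eq:Psilower}:
\[
\log\frac{T_k(h)}{h^k}\le k\log\frac N{hV(k)}+o(k)\le\Psi(k)+o(k)\le(1+\ep)\Psi(k)\le\Psi((1+\ep)k).
\]

In the range of the last assertion, the right side of \eqref{eq:lower} is $(1-o(1))\Psi(k)\ge\Psi((1-o(1))k)$. The assertion follows since $\Psi$ is convex, and hence continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
We have $(1-o(1))\Psi(k)\le\log(T_k(h)/h^k)\le\Psi(2k)$, and $v=(\log h)/\ell_k\to\infty$. Passing to subsequences, we may assume that $\log k/\log K$ is bounded or tends to infinity.

In the first case, Lemma \ref{lem:scale}(c) and $\ell_{2k}\sim\ell_k$ give $\log(T_k(h)/h^k)=y_k^{1+o(1)}$. This is the assertion, because $\log(k/y_k)=L_*^2/\ell_k\sim v\log v$ and $v\log v\asymp\ell_k$.

In the second case, $v\sim\log h/\log k$ and $v\log v=o(\log k)$. The lower bound follows from Lemma \ref{lem:maier} with $y=k^{1-\delta}$ and $\delta$ arbitrarily small. For the upper bound, by \eqref{eq:smallprimes} it is enough to show that $X_q(a)\le1+v^{-(1-o(1))v}$ for $q\mid P(5k)$. If $v\ge(\log h)^{1/4}$, this is \eqref{eq:pointwise} with $y=k(\log h)^6$. If $v<(\log h)^{1/4}$, it follows from the fundamental lemma \cite[Theorem 2.5]{HR}, which gives
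\[
X_q(a)=1+O\bigl(e^{-u(\log u-\log\log3u-2)}+e^{-\sqrt{\log h}}\bigr)
\]
whenever $u\ge1$ and every prime factor of $q$ is less than $h^{1/u}$.
\end{proof}

\end{document}
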